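# A BAND OF STABLE WAVELENGTHS AND THE VALIDITY OF THE REDUCED MAP IN COUPLED LOGISTIC LATTICES

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lambert and Lima proposed a two-dimensional map to predict which wavelengths are stable in a lattice of coupled logistic maps, and proved the prediction for wavelength 2. We prove it on an open set of couplings and wavelengths, uniformly in the lattice size. For $1+\sqrt{31}/2<\mu\le4$ and any coupling near $2/3$, every wavelength near 6 that fits on the ring is carried by a Lyapunov stable orbit of period two.

We also show that the predicted stability boundary is exact for the sinusoidal waves of wavelengths 4 and 6. It is wrong for those of every other rational wavelength between 5 and 8.

## 1. INTRODUCTION

Diffusive coupling can suppress the chaos of a lattice of logistic maps. The lattice then settles into a pattern which is periodic in time and whose wavelength lies in a narrow band. This selection, and its relation to spatiotemporal intermittency, were observed numerically in [1–3].

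Lambert and Lima [4] described it by a map $F$ for the mean and the amplitude of the pattern. Coupling and wavelength enter $F$ through a single number $\alpha$. They proved that stability for $F$ implies stability in the lattice for the fixed points of wavelength 2 studied in [5]. For other wavelengths their evidence was numerical, and they left the conditions of validity of $F$ open.

The stability of a given spatially periodic orbit reduces to that of a family of Bloch matrices [6]. Particular patterns have been studied, largely numerically, in [7–9]. Recent analytic work treats synchronized states [10]. For a related integrodifference equation, an inhomogeneous two-cycle in the non-chaotic regime was established by a computer-assisted proof, with numerical evidence of stability [11]. We know of no proof that a band of wavelengths is stable at a fixed strong coupling, uniformly in the lattice size.

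The aim of this paper is to give such a proof and to locate where $F$ fails. We use two tools.

The first is an exact factorization of the linearized problem at the period-doubling threshold of $F$. It counts unstable multipliers.

The second is a local function on configurations whose local minima, near the waves, are stable orbits of period two. Minimizing an action at fixed winding is the idea of Aubry–Mather theory [12, 13]. Our action is indefinite and has no twist property, so we add to it the squared residual, as is done for augmented Lagrangians [14].

Section 2 recalls the model and the map $F$. Section 3 solves the wavelengths 4 and 6. Section 4 shows that the correspondence is false in general. Section 5 proves the main result, Theorem 3, using two estimates established in the Appendix. Section 6 concludes.

## 2. THE MODEL AND THE REDUCED MAP

On a ring of $L$ sites let $x^{t+1}=Df(x^t)$, where $f(x)=\mu x(1-x)$ acts sitewise, $2<\mu\le4$, and
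$$(Dv)_j=(1-\varepsilon)v_j+\tfrac\varepsilon2(v_{j-1}+v_{j+1}).$$
The symbol of $D$ is $\alpha(\kappa)=1-\varepsilon+\varepsilon\cos\kappa$. For a wavelength $\lambda$ we put $\theta=2\pi/\lambda$ and $\alpha=\alpha(\theta)$.

In the variable $u=\mu(1-2x)$ the dynamics is
$$\mathcal F(u)=D(u^2/2)-b,\qquad b=\mu(\mu-2)/2.\tag{2.1}$$
A sequence and the operator of multiplication by it are denoted by the same letter. The map $\Phi=\mathcal F^2$ has tangent map $\mathcal M=D\,\mathcal F(u)\,D\,u$. At a fixed point of $\Phi$, the eigenvalues of $\mathcal M$ are called the multipliers.

A period-two orbit with $u+\mathcal F(u)<0$ satisfies $|u|\le b\le\mu$, because both terms are at least $-b$. All the orbits below are of this kind, so they have $x_j\in[0,1]$.

The reduced map of [4] is
$$F(X,Y)=\big(f(X)-\tfrac\mu2Y^2,\ \alpha f'(X)Y\big).$$
For $0<\alpha<1$ it has a cycle $(X,\pm Y)$ with $f'(X)=-1/\alpha$ and $Y=\beta/(\alpha\mu)$, provided
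$$B:=\beta^2=\alpha^2b-\alpha-\tfrac12>0 .$$
The multipliers of this cycle are the squares of the roots of
$$\nu^2+(1/\alpha-1)\nu+(2B-1)/\alpha .\tag{2.2}$$
It is therefore linearly stable exactly when
$$1-\alpha<B<(1+\alpha)/2.\tag{2.3}$$

The cycle represents the wave
$$u_j^t=-\frac{1-(-1)^tz_j}{\alpha},\qquad z_j=2\beta\cos\xi_j,\qquad \xi_j=\theta j+\varphi .\tag{2.4}$$
This wave solves (2.1) when $D$ annihilates $\cos2\xi_j$. That happens for $\lambda=4$, $\varphi=\pi/4$ and any $\varepsilon$. As noted in [4], it also happens for every $\varphi$ when $\alpha(2\theta)=0$, that is, when
$$\varepsilon=\varepsilon_\theta:=\frac1{2\sin^2\theta},\qquad\text{so that}\qquad \alpha=1-\frac1{4\cos^2(\theta/2)}.\tag{2.5}$$
For these exact waves
$$\mathcal M=A(1+z)A(1-z),\qquad A=D/\alpha .$$

For $\lambda=6$, (2.5) gives $\varepsilon=\alpha=2/3$. With $\mu\le4$, condition (2.3) then reads
$$\mu>\mu_*:=1+\sqrt{31}/2=3.7838\ldots$$

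## 3. THE SIMPLEST CASES: WAVELENGTHS FOUR AND SIX

**Theorem 1.** *Assume (2.3), and let $L$ be any multiple of $\lambda$.*

*(a) If $\lambda=4$, $\varphi=\pi/4$ and $0<\varepsilon<1/2$, all multipliers of (2.4) lie in the open unit disc.*

*(b) If $\lambda=6$ and $\varepsilon=2/3$, then for every $\varphi$ the multiplier 1, due to translation of the phase, is simple. All the others lie in the open unit disc.*

The multipliers of $F$ are among those of the lattice. So (2.3) is the exact condition of linear stability in both cases.

**The characteristic polynomial.** As in [6], restrict to sequences with $v_{j+\lambda}=e^{ik}v_j$, $|k|\le\pi$. Use the basis $e^{i(\kappa+m\theta)j}$, where $\kappa=k/\lambda$ and $m\in\mathbb Z_\lambda$. In this basis $A$ is diagonal, with entries $a_m=\alpha(\kappa+m\theta)/\alpha$, and $z$ couples $m$ to $m\pm1$.

The involution $J=\mathrm{diag}((-1)^m)$ commutes with $A$ and anticommutes with $z$. Hence
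$$\mathcal M=\mathcal L^2,\qquad \mathcal L=-JA(1-z).$$

Let $\chi(\nu)=\det(\nu-\mathcal L)$ and $s=\cos(k/2)$. For $0<r<\lambda$, the coefficient of $\nu^{\lambda-r}$ is, up to sign, a sum of tridiagonal principal minors of order $r$. It is thus independent of $\varphi$, and is a trigonometric polynomial in $\kappa$ of degree at most $r$.

Relabelling $m\to-m$ shows that this coefficient is even in $\kappa$. Relabelling $m\to m+1$ shows that $\kappa\to\kappa+\theta$ multiplies it by $(-1)^r$. It is therefore constant for even $r$ and proportional to $s$ for odd $r$.

Consequently $\chi$ is determined by its value at $k=0$ and by its constant term $\det J\prod_m a_m\prod_j(1-z_j)$. At $k=0$ the plane spanned by $1$ and $\cos\xi$ is invariant and contributes the factor (2.2).

**Proof of (b).** Here $a_m=\frac12+\cos(\kappa+m\pi/3)$. Put $\tau=3B-1\in(0,5/6]$.

At $k=0$ the rows $m=\pm2$ of $\mathcal L$ vanish. The four eigenvalues not given by (2.2) are $0$, $0$, $1$ (with eigenvector $\sin\xi$) and $-1/2$ (from $m=3$). Moreover
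$$\prod_m a_m=\frac{1-s^2}{16},\qquad \Pi:=\prod_j(1-z_j)=\tau^2-4B^3\cos^23\varphi .$$
Hence
$$\chi(\nu)=\nu^6+(\tau-\tfrac54)\nu^4-\tfrac{\tau s}2\nu^3+(\tfrac14-\tfrac\tau2)\nu^2-p,\qquad p=\frac{(1-s^2)\Pi}{16}.$$
Since $B\le11/18$, we have $|p|\le1/16$.

For the real points of the unit circle,
$$\chi(\pm1)=(1\mp s)\Big(\frac\tau2-\frac{(1\pm s)\Pi}{16}\Big)\ge(1\mp s)\Big(\frac\tau2-\frac{\tau^2}8\Big).\tag{3.1}$$

Suppose that $e^{i\omega}$ is a non-real root, and put $y=4\cos^2\omega$. The imaginary and real parts of $\chi/\nu^3=0$ give
$$(1+p)(y-1)=\tfrac32(1-\tau),\qquad \cos\omega\,\big[(1-p)(3-y)+1-\tfrac\tau2\big]=-\tfrac{\tau s}2 .$$
The first equation gives $1<y\le1+\frac85(1-\tau)$. Then $|\cos\omega|>1/2$ and the bracket is at least $\frac{11}8+\tau$. This contradicts the second equation.

So no root lies on the unit circle for $0\le s<1$. At $s=1$ five roots are inside it and the sixth is the simple root 1, at which $\chi'>0$. By (3.1) this root moves inside when $s$ decreases. This proves (b).

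It also shows that the eigenvalue of $\mathcal M$ issuing from 1 is real and satisfies
$$\Lambda(k)\le1-ck^2\tag{3.2}$$
for small $k$, with $c>0$ independent of $\varphi$. ∎

**Proof of (a).** Put $\sigma=\varepsilon/(1-\varepsilon)\in(0,1)$ and $\gamma=2B-1$. Condition (2.3) becomes $\sigma-1<(1+\sigma)\gamma<1$.

At $k=0$ the plane spanned by $\sin\xi$ and $\sin2\xi$ contributes the factor $\nu^2-\sigma\nu+(1-\sigma)\gamma$. Its roots are inside the unit circle, since $|\gamma|<1$. We obtain
$$\chi(\nu)=\nu^4+(2\gamma-\sigma^2)\nu^2-2\sigma^2\gamma s\,\nu+p(s),\qquad p(s)=\gamma^2\Big(1-\sigma^2+\frac{\sigma^4(1-s^2)}4\Big)<1 .$$
All roots are inside the circle for $s=\pm1$. The values $\chi(\pm1)$ are concave in $s$, so they stay positive on $[-1,1]$.

A non-real root $e^{i\omega}$ requires $\cos\omega=-\sigma^2\gamma s/(1-p(s))$ and
$$\frac{4\sigma^4\gamma^2s^2}{(1-p(s))^2}=1+p(s)-2\gamma+\sigma^2.\tag{3.3}$$

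At $s=1$ the right side equals $(1-\gamma)^2+\sigma^2(1-\gamma^2)<4$, so equality would produce a root on the circle. The left side is the smaller one at $\gamma=0$. By continuity it is the smaller one throughout the stability interval.

Passing to $|s|<1$ does not decrease the right side. It does not increase the left side, because $1-p(1)\ge\gamma^2\sigma^2$ implies $1-p(s)\ge|s|(1-p(1))$. So (3.3) never holds, and no root crosses the circle. ∎

## 4. FAILURE OF THE REDUCED MAP

We now follow the curve (2.5) with $5\le\lambda\le8$. The cycle of $F$ becomes stable as $\mu$ increases through the value $\mu_\theta<4$ at which $B=1-\alpha$, that is, $\mu_\theta(\mu_\theta-2)=3/\alpha^2$.

**Theorem 2.** *Let $\lambda=L/q\in[5,8]$ with $q$ an integer, and let $\varepsilon=\varepsilon_\theta$, $\mu=\mu_\theta$. For all but finitely many phases $\varphi$ modulo $2\pi$, the wave (2.4) on the ring of $L$ sites has at least*
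$$|L-6q|-2$$
*real multipliers larger than 1, counted with multiplicity.*

*Hence, for every rational $\lambda\ne6$ in $[5,8]$, there is an interval of values of $\mu$ on which the cycle of $F$ is stable while such a wave is unstable on arbitrarily large rings.*

**Proof.** At the threshold, $1/\beta=2\cos(\theta/2)$. Thus $z_j>1$ exactly when $|\xi_j|<\theta/2$ modulo $2\pi$.

Besides $\sin\xi$, the operator $\mathcal M$ now fixes the positive sequence $1/\beta+\cos\xi$. Indeed
$$A(1\mp z)(1/\beta\pm\cos\xi)=1/\beta\mp\cos\xi .$$
Both sequences lie in the kernel of the symmetric pentadiagonal operator $P=(1-z)(1-\mathcal M)$.

Let $h(\xi)=1+2\cos\xi$. Their Wronskian on the sites $j,j+1$ is proportional to $h(\xi_j+\theta/2)$, and both are annihilated by
$$(Qv)_j=h(\xi_j-\tfrac\theta2)\,v_{j+1}-2\big(\cos\theta+\beta^{-1}\cos\xi_j\big)v_j+h(\xi_j+\tfrac\theta2)\,v_{j-1}.$$
We claim that
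$$P=Q^TRQ,\qquad R_j=-\Big(\frac{\varepsilon}{2\alpha}\Big)^2\frac{(1-z_{j-1})(1+z_j)(1-z_{j+1})}{h(\xi_j-\theta/2)\,h(\xi_j+\theta/2)},\tag{4.1}$$
where $R$ is diagonal.

It suffices to prove (4.1) on $\mathbb Z$. By continuity we may take $\theta/\pi$ irrational. The choice of $R$ makes $\Delta=P-Q^TRQ$ tridiagonal. Since $\Delta$ is symmetric and annihilates both sequences, $\Delta_{j,j+1}\,h(\xi_j+\theta/2)$ does not depend on $j$.

This quantity is a rational function of $e^{i\xi_j}$, invariant under an irrational rotation, so it is constant. At $\xi_j=-\theta/2$ we have $z_j=z_{j+1}=1$, and then $P_{j,j+1}=R_j=R_{j+1}=0$. The constant is therefore zero. So $\Delta$ is diagonal, and it vanishes because it annihilates a positive sequence. This proves (4.1).

Exclude the finitely many phases for which a factor in (4.1) vanishes. Then $R_j>0$ exactly when $\xi_j$ belongs to an odd number of the five arcs of length $\theta$ centred at
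$$\pm\theta,\qquad\pm2\pi/3,\qquad\pi .$$
Each of these arcs contains exactly $q$ of the $L$ points $\xi_j$, and so does the arc $(-\theta/2,\theta/2)$. Write $n_-$ for the number of negative eigenvalues.

- If $\theta\le\pi/3$, the five arcs are disjoint, and $n_-(R)=L-5q$.
- If $\pi/3<\theta\le2\pi/5$, their union is the complement of $[-\theta/2,\theta/2]$, and no point is covered three times. So $5q-(L-q)$ sites are covered twice, and $n_-(R)=q+(6q-L)$.

In both cases $n_-(R)=q+|L-6q|$. The kernel of $Q$ has dimension at most two, whence $n_-(P)\ge q+|L-6q|-2$.

The symmetric matrix $(1-z)(\Lambda-\mathcal M)$ equals $P$ at $\Lambda=1$. For large $\Lambda$ it has $n_-(1-z)=q$ negative eigenvalues. At least $|L-6q|-2$ of its eigenvalues must therefore vanish at values $\Lambda>1$, and these values are multipliers.

For rational $\lambda\neq6$, choose $L$ with $|L-6q|\ge3$. The instability persists for $\mu$ slightly above $\mu_\theta$, and it is inherited by every ring whose length is a multiple of $L$. ∎

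In particular, $\alpha$ alone does not decide stability. The pairs $(\lambda,\varepsilon)=(8,1)$ and $(4,1-1/\sqrt2)$ give the same map $F$. Just above its threshold, the second wave is stable on every ring that carries it, while the first is unstable on 16 sites for a generic phase.

## 5. A BAND OF STABLE WAVELENGTHS

We now let coupling and wavelength vary independently. In general the reduced map is then no longer exact.

**Theorem 3.** *Let $\mu_*<\mu\le4$ and $\eta>0$. There is $\delta>0$ with the following properties.*

*(a) Let $|\varepsilon-2/3|<\delta$, and let $L,q$ be any positive integers with $|L/q-6|<\delta$. Then the ring of $L$ sites has a Lyapunov stable orbit of period two such that*
$$|x_j^t-X-(-1)^tY\cos\xi_j|<\eta,\qquad\Big|\xi_{j+1}-\xi_j-\frac{2\pi q}L\Big|<\eta,\qquad\xi_{j+L}=\xi_j+2\pi q .$$
*Here $(\xi_j)$ is a real sequence and $(X,\pm Y)$ is the cycle of $F$ for $\lambda=L/q$. The multipliers of this orbit lie in the open unit disc, except possibly for a semisimple multiplier 1. Every nearby orbit converges to an orbit of period two.*

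*(b) Let $\lambda$ be any real number with $|\lambda-6|<\delta$, and let $\varepsilon=\varepsilon_\theta$. For every phase, the spectrum of $\mathcal M$ on $\ell^2(\mathbb Z)$ at the wave (2.4) lies in the closed unit disc.*

The number $\delta$ does not depend on $L$. At fixed parameters, the number of coexisting stable wavelengths therefore grows at least linearly with $L$. This includes $\mu=4$.

From now on $\mu$ is fixed. The letters $c,C$ denote positive constants depending only on $\mu$.

**The function to be minimized.** For a constant $K$ chosen below, set
$$G(u)=\sum_j\Big[\frac{\mathcal F(u)_j^3}6-\frac{u_j^3}3-\frac{bu_j^2}2+\frac K2\big(\Phi(u)-u\big)_j^2\Big].$$
Since $D$ is symmetric,
$$\nabla G=T\,(\Phi(u)-u),\qquad T=u+K(\mathcal M-1)^*.\tag{5.1}$$

Put $[v,v']=\sum u_j\bar v_jv'_j$. The operator $\mathcal M$ is symmetric for this indefinite form. At a fixed point of $\Phi$ the Hessian of $G$ is $H=T(\mathcal M-1)$, so that
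$$\langle v,Hv\rangle=[v,(\mathcal M-1)v]+K|(\mathcal M-1)v|^2.\tag{5.2}$$

The reference waves are those of Theorem 1(b):
$$W_j(\varphi)=-\tfrac32+3\beta_0\cos(\pi j/3+\varphi),$$
where $\beta_0$ is the value of $\beta$ at $\alpha=2/3$. We identify a Bloch sequence with its values on the sites $0,\dots,5$. Let $\psi_j=\sin(\pi j/3+\varphi)$, and let $v^\perp$ be the component of $v$ orthogonal to $\psi$.

**Lemma 1.** *Let $\varepsilon=2/3$ and $u=W(\varphi)$. For a sufficiently large $K$, uniformly in $\varphi$ and $|k|\le\pi$,*
$$\langle v,Hv\rangle\ge c\,(k^2|v|^2+|v^\perp|^2),\qquad -[v,v]+K|(\mathcal M-1)v|^2\ge c|v|^2,\tag{5.3}$$
*and $T$ is invertible.*

**Proof.** For small $k$, write $v=a\psi(k)+v_1$. Here $\psi(k)=\psi+O(k)$ is the eigenvector of $\Lambda(k)$, and $v_1$ lies in the complementary invariant subspace. This decomposition is orthogonal for $[\cdot,\cdot]$, and $|(\mathcal M-1)v|\ge c|v_1|$.

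A direct sum gives $[\psi,\psi]=-9/2$. With (3.2) this yields
$$[v,(\mathcal M-1)v]\ge ck^2|a|^2-C|v_1|^2,\qquad -[v,v]\ge c|a|^2-C|v_1|^2 .$$
Since $|v^\perp|\le|v_1|+C|ka|$, both inequalities (5.3) hold for large $K$. For $k$ bounded away from 0, they hold for large $K$ because $\mathcal M-1$ is invertible.

If $T^*v=0$, then $\langle v,Hv\rangle=0$. A nonzero $v$ must then have $k=0$ and be proportional to $\psi$. But $T^*\psi=u\psi\ne0$. ∎

We fix this $K$.

**Slowly modulated waves.** Define the local defect
$$e_j(u)=\min_\varphi\sum_{i=j}^{j+11}|u_i-W_i(\varphi)|^2 .$$
Suppose that $e_j\le\eta^2$ for all $j$, with $\eta$ small. The minimizing phases are then unique modulo $2\pi$, and they lift to a real sequence with
$$|\varphi_{j+1}-\varphi_j|\le C(e_j+e_{j+1})^{1/2}.$$
If $u$ has period $L$, the angles $\xi_j=\pi j/3+\varphi_j$ satisfy $\xi_{j+L}=\xi_j+2\pi q$ for an integer $q$, the wave number of $u$. Let $\mathcal T$ be the compact set of $u\in\mathbb R^L$ with wave number $q$ and $\max e_j\le\eta^2$.

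We use the standard localization principle (compare [15]). Let $S$ be a Hermitian operator on $\ell^2(\mathbb Z;\mathbb C^d)$ with bounded range and bounded entries. Suppose that on every window of length $N$, its entries are within $\eta'$ of those of an operator $\ge c$ with the same bounds. Then $S\ge c/2$, provided $N$ is large and $\eta'$ is small in terms of $c$ and the bounds.

To see this, take a partition of unity $\sum_a\zeta_a^2=1$ subordinate to such windows, with increments $O(1/N)$. Then $S-\sum_a\zeta_aS\zeta_a=O(N^{-2})$. For periodic $S$ the conclusion passes to the ring.

On a window of length $N$, a configuration with $\sup e_j\le\eta^2$ is within $CN\eta$ of a single $W(\varphi)$. So for small $\eta$ and $\delta$, Lemma 1 and Theorem 1(b) give the following facts, with constants independent of $L$.

(i) $T$ is invertible.

(ii) $-[v,v]+K|(\mathcal M-1)v|^2\ge c_1|v|^2$ for some $c_1>0$.

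(iii) $\mathcal M-\Lambda$ is bounded below whenever $|\Lambda|\ge1$ and $|\Lambda-1|\ge r$. Here $r>0$ is fixed so that $K(r+r^2)<c_1$.

For (i) and (iii), apply the principle to $T^*T$ and to $(\mathcal M-\Lambda)^*(\mathcal M-\Lambda)$, using compactness in $\varphi$, $k$ and bounded $\Lambda$.

The remaining ingredient is proved in the Appendix.

**Lemma 2.** *For every sufficiently small $\eta$ there is $\delta>0$ such that, under the assumptions of Theorem 3(a), the set $\mathcal T$ is not empty and every minimizer of $G$ on $\mathcal T$ satisfies $\max e_j<\eta^2$.*

**Proof of Theorem 3(a).** Let $u^*$ be a minimizer. By Lemma 2 it is a local minimum of $G$ in $\mathbb R^L$. By (5.1) and (i) it is a fixed point of $\Phi$, and $H\ge0$. The estimates on its shape follow from $u^*\in\mathcal T$, after replacing $\eta$ by a small multiple of itself and shifting the phase by $\pi$.

Let $\mathcal Mv=\Lambda v$ with $|v|=1$ and $|\Lambda|\ge1$. By (iii), $|\Lambda-1|<r$. By (ii), $[v,v]<-Kr$. Now (5.2) gives
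$$0\le(\Lambda-1)[v,v]+K|\Lambda-1|^2 .\tag{5.4}$$
This forces $\Lambda$ to be real, and it excludes $1<\Lambda<1+r$. So $\Lambda=1$.

A Jordan chain $(\mathcal M-1)v'=v$ would give $[v,v]=[v',(\mathcal M-1)v]=0$, which is impossible. Hence the multiplier 1, if present, is semisimple. If it is absent, $u^*$ is attracting and we are done.

Otherwise we use the reduction principle [16]. There is a local centre manifold $\mathcal N$, tangent at $u^*$ to $\ker(\mathcal M-1)$. If $u^*$ is Lyapunov stable within $\mathcal N$, then it is Lyapunov stable, and each nearby orbit is asymptotic to an orbit in $\mathcal N$.

For $u\in\mathcal N$ near $u^*$, the vector $d=\Phi(u)-u$ is a chord of $\mathcal N$. Hence $(\mathcal M-1)d=o(|d|)$ and $Hd=o(|d|)$ as $u\to u^*$. Taylor's formula, (5.1) and (ii) give
$$G(\Phi(u))-G(u)=[d,d]+o(|d|^2)\le-\tfrac{c_1}2|d|^2,\qquad|\nabla G(u)|\le C|d| .$$

We finish as in [17]. The function $\Gamma=G-G(u^*)$ is a polynomial and is nonnegative near $u^*$. Łojasiewicz's inequality gives $\Gamma^{1-\varrho}\le C'|\nabla G|$ near $u^*$, for some $\varrho\in(0,1)$. The constants may now depend on $L$. By concavity of the power $\varrho$,
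$$|d|\le C''\big(\Gamma(u)^\varrho-\Gamma(\Phi(u))^\varrho\big).$$
An orbit starting at $u\in\mathcal N$ close to $u^*$ thus has total length at most $C''\Gamma(u)^\varrho$. It stays near $u^*$ and converges to a fixed point of $\Phi$. ∎

**Proof of Theorem 3(b).** The exact wave has $e_j\le C\delta^2$, so (ii) and (iii) hold. Also $H\sin\xi=0$.

Divide $\mathbb Z$ into cells of six sites. On cell $n$ write $v=a_n\sin\xi+v_n^\perp$, with $v_n^\perp$ orthogonal to $\sin\xi$ on that cell. The operator $H$ is symmetric, couples only adjacent cells, and annihilates $\sin\xi$. So $\langle v,Hv\rangle$ is a finite-range form in the variables $(a_{n+1}-a_n,\ v_n^\perp)$.

On each window, the coefficients of this form are close to those for a reference wave. The latter form is coercive in these variables by (5.3). The localization principle gives $H\ge0$.

A spectral point of maximal modulus is an approximate eigenvalue. If its modulus exceeded 1, the argument leading to (5.4), applied to approximate eigenvectors, would give a contradiction. ∎

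## 6. CONCLUDING REMARKS

The reduced map correctly predicts the existence, the local shape and the stability of period-two patterns for all couplings near $2/3$ and all wavelengths near 6, on rings of every size. Its stability boundary is exact for the waves of Theorem 1. Along the curve (2.5), the quantity $|L-6q|$ bounds from below, up to an error of two, the number of instabilities that it misses at threshold.

Three limitations remain. The width $\delta$ in Theorem 3 comes from compactness, and we have not computed it. Theorem 2 concerns the wave predicted by $F$, and does not exclude a different stable orbit with the same wave number. The cycles of period four considered in [4] are not treated here.

## APPENDIX

We prove Lemma 2. The difficulty is that a bound on the mean defect does not by itself prevent the defect from concentrating somewhere on a long ring.

**1. A comparison estimate.** *There is $R_0\ge12$ such that the following holds for small $\eta$. Let $u,u'\in\mathcal T$ coincide outside $I\subset\mathbb Z_L$, and let $I^+$ be the $R_0$-neighbourhood of $I$. Then*
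$$G(u)-G(u')\ge c\sum_Ie_j(u)-C\sum_{I^+}e_j(u')-C|\varepsilon-\tfrac23|\,|I^+|.\tag{A.1}$$

Each term of $G$ involves at most five consecutive sites and is polynomial in $\varepsilon$. This accounts for the last term of (A.1), so we may take $\varepsilon=2/3$.

Repeat both configurations six times, which multiplies $G$ by 6, and divide the new ring into $L$ cells of six sites. The reference waves form a circle in $\mathbb R^6$. Describe cell $n$ by an angle $\vartheta_n$ on this circle and normal coordinates $\rho_n\in\mathbb R^5$.

Put $g_n=\vartheta_{n+1}-\vartheta_n$ and $Z_n=(g_n,\rho_n)$. Then $|Z_n|^2\le Ce_{6n}$. Conversely, $e_j$ is at most $C$ times the sum of $|Z_n|^2$ over the cells that meet its window.

We can write
$$G=\sum_n\ell(\vartheta_n;g_n,\rho_n,\rho_{n+1}),$$
with $\ell(\vartheta;g,\rho,\rho')$ smooth and $2\pi$-periodic in $\vartheta$. Every reference wave is a critical point of $G$. Hence $\ell_0=\ell(\vartheta;0)$ is constant, and $\ell_\rho+\ell_{\rho'}=0$ at $(\vartheta;0)$. Set
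$$S(\vartheta,\rho)=\int_0^\vartheta\ell_g(s;0)\,ds+\ell_{\rho'}(\vartheta;0)\cdot\rho .$$
The linear terms cancel in
$$\tilde\ell_n:=\ell-\ell_0-S(\vartheta_{n+1},\rho_{n+1})+S(\vartheta_n,\rho_n).$$
Therefore
$$\tilde\ell_n=\mathcal Q_{\vartheta_n}(Z_n,Z_{n+1})+O(|Z_n|^3+|Z_{n+1}|^3),$$
where $\mathcal Q_\vartheta$ is a quadratic form. Each $\tilde\ell_n$ depends only on the cells $n$ and $n+1$. The terms subtracted from $\ell$ telescope to a number depending only on $L$ and $q$. So the difference of the values of $G$ equals the difference of the sums $\sum\tilde\ell_n$.

For a fixed angle $\varphi$, the form $2\sum_n\mathcal Q_\varphi$ is the Hessian of $G$ at $W(\varphi)$, written in the variables $(g,\rho)$. By (5.3) and Parseval's identity,
$$\sum_n\mathcal Q_\varphi(Z_n,Z_{n+1})\ge c\sum_n|Z_n|^2$$
whenever $\rho$ is finitely supported and $g$ is the difference sequence of a finitely supported sequence. Such $Z$ are dense in $\ell^2$. Since $|g_n|\le C\eta$, the localization principle gives the same bound, with a smaller constant, for $\sum_n\mathcal Q_{\vartheta_n}$.

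Let $\mathcal C$ be the set of cells within three cells of the repeated set $I$. Outside $\mathcal C$, the terms $\tilde\ell_n$ agree for $u$ and $u'$. Apply the last bound to $Z(u)$ truncated to $\mathcal C$. The cubic errors are absorbed when $\eta$ is small.

The truncation errors involve only cells next to the boundary of $\mathcal C$, where $Z(u)=Z(u')$. These errors, and $\sum_{\mathcal C}\tilde\ell_n(u')$, are bounded by $C\sum_{I^+}e_j(u')$ if $R_0$ is a large enough absolute constant. This proves (A.1).

**2. The mean defect.** The configuration $-\frac32+3\beta_0\cos(2\pi qj/L)$ has $e_j\le C\delta^2$ and belongs to $\mathcal T$. Compare it with a minimizer $u$, taking for $I$ the whole ring. This gives
$$\sum_je_j(u)\le C\delta L.\tag{A.2}$$

Suppose that $e_{j_0}(u)=\eta^2$ for some $j_0$. Then $L\ge\eta^2/(C\delta)$. We shall choose constants $\gamma$, $N_1$, $N_2$ and $\delta$, in this order, and construct a configuration in $\mathcal T$ with a smaller value of $G$.

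**3. Replacement on an interval.** Call a site $j$ *quiet* if $e_i\le\gamma\eta^2$ for all $|i-j|\le2R_0$. By (A.2), the proportion of sites that are not quiet is at most $C\delta/(\gamma\eta^2)$.

Let $i_0<i_1$ be quiet sites at distance $N\ge24$, and let $m$ be an integer. For $i_0<j<i_1$, replace $u_j$ by $W_j(\varphi'_j)$, where $\varphi'$ is affine and runs from $\varphi_{i_0}$ to $\varphi_{i_1}+2\pi m$. Let $s$ be its slope.

The new defects are at most $Cs^2$ for windows inside the interval, and at most $C(\gamma\eta^2+s^2)$ for windows that cross an end. The other defects are unchanged. If $\gamma$ and $|s|/\eta$ are small, the constraint $\max e_j\le\eta^2$ is preserved and the wave number changes by $m$. The sum of the new defects over the $R_0$-neighbourhood of the interval is at most
$$C(\gamma\eta^2+Ns^2).\tag{A.3}$$

**4. Removing the concentration.** Let $I_1$ be the open interval between the last quiet site $\le j_0-N_1$ and the first quiet site $\ge j_0+N_1$. Let $N$ be its length and put $E=\sum_{I_1}e_j(u)$. Then $E\ge\eta^2$. By the previous estimates, $N/L\to0$ as $\delta\to0$, uniformly in $L$ and $q$.

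Every site of $I_1$ at distance at least $N_1$ from $j_0$ is not quiet. It is therefore within $2R_0$ of a site with $e_i>\gamma\eta^2$. That site belongs to $I_1$, because the endpoints are quiet. Hence
$$N\le C_1E,\qquad C_1=\frac{2N_1}{\eta^2}+\frac{4R_0+1}{\gamma\eta^2}.\tag{A.4}$$

Make the replacement on $I_1$, choosing $m$ so that $\varphi'$ changes by at most $\pi$. Then $|s|\le\pi/N$ and $|m|\le N$.

**5. Restoring the wave number.** For small $\delta$ there is an interval $I_2$ of length $N_2N$ with three properties:

- its endpoints are quiet;
- its distance from $I_1$ exceeds $4R_0$;
- the sum of the defects on it, endpoints included, is at most $C\delta N_2N$.

Indeed, choose its position uniformly on the ring. The first two conditions fail with probability tending to 0 with $\delta$. By (A.2) and Markov's inequality, the third fails with probability at most $1/2$ for a suitable $C$.

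By the Cauchy–Schwarz inequality, $\varphi_j$ changes by at most $C\sqrt\delta\,N_2N$ across $I_2$. Make the replacement on $I_2$ with the integer $-m$. Its slope is at most $C(\sqrt\delta+1/N_2)$.

The resulting configuration $u'$ has wave number $q$. It lies in $\mathcal T$ if $\gamma$ and $\delta$ are small and $N_1$ and $N_2$ are large.

**6. Conclusion.** Apply (A.1) with $I=I_1\cup I_2$, and use (A.3):
$$0\ge G(u)-G(u')\ge cE-C\Big(\gamma\eta^2+\frac1{N_1}+\frac N{N_2}+\delta N_2N\Big).$$
Since $E\ge\eta^2$, taking $\gamma$ small and then $N_1$ large makes each of the first two errors at most $cE/5$. By (A.4), taking $N_2$ large and then $\delta$ small does the same for the last two.

The right side is then positive, which is a contradiction. None of these choices depends on $L$ or $q$. This proves Lemma 2. ∎
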